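\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hyp}{\mathbb{H}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\s}{\mathrm{s}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\Odr}{\mathrm{O}}
\newcommand{\di}{\,\mathrm{d}}
\numberwithin{equation}{section}

\title[The first eigenvalue of geodesic balls]{Short proofs of the
asymptotic expansions for the first eigenvalue of geodesic balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We give short proofs of the theorems of Borisov and Freitas on the first
Dirichlet eigenvalue $\lambda(r)$ of a ball about a pole of a spherically
symmetric manifold. Their expansions as $r$ tends to the diameter are
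obtained in all dimensions from one exact identity for $1/\lambda(r)$,
whose proof uses only Fubini's theorem and the positivity of the
eigenfunction. Some coefficients in the original statement are wrong,
already on the round three-sphere, and we correct them. The expansion for
small $r$ and the bounds in constant curvature are proved as stated, using
the Liouville transformation.
\end{abstract}

\maketitle

\section{Introduction}

On a spherically symmetric manifold, the first Dirichlet eigenvalue
$\lambda(r)$ of the ball of radius $r$ about a pole is determined by an
ordinary differential equation. This can seldom be solved in elementary
terms, and much work has gone into bounds and approximations -- see, for
instance, \cite{bag,berge,bgj,chav,hmp,sato}. Borisov and Freitas \cite{bf}
gave three theorems of this kind: two-sided bounds in $\hyp^n$ and $\sph^n$,
an expansion as $r\to0^+$ and, on compact manifolds, expansions as $r$ tends
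to the diameter $R$. We prove all three here.

The last result, \cite[Theorem 5.1]{bf}, has by far the longest proof and is
our main concern. It describes a manifold with a small hole, which is a
singular perturbation problem \cite{fluc}. The only proof we know, that in
\cite{bf}, constructs a formal series recursively, bounds its coefficients,
shows that only one eigenvalue tends to zero, and justifies the series by a
resolvent estimate. Up to three coefficients are then evaluated, dimension
by dimension. We replace these steps by the identity
\begin{equation}\label{eq:intro}
\frac{1}{\lambda}=G_0+\lambda G_1+\lambda^2G_2+\cdots,
\qquad 0\leqslant G_{k+1}\leqslant\tau G_k,
\end{equation}
valid for every $r<R$, where the $G_k$ are explicit integrals and $\tau$
does not depend on $r$. It comes from the integral equation for the flux of
the eigenfunction, whose kernel is a term of rank one plus a part that stays
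bounded as an operator when the hole closes. Only $G_0$ contributes to the
required terms if $n\geqslant4$, and only $G_0$ and $G_1$ if $n=2,3$.

This theorem cannot be proved exactly as printed, because its formula for
$n=3$ contradicts the known value $\lambda(r)=\pi^2/r^2-1$ on $\sph^3$. We
prove it with corrected coefficients, in every dimension and to at least the
same order. The changes are listed in Remark~\ref{rem:compare}. All our
references to \cite{bf} are to its arXiv version.

The ingredients of \eqref{eq:intro} are classical. Passing to the flux is
the duality of strings of Kac and Krein \cite{kk}, and separating a term of
rank one is the idea behind the Weinstein--Aronszajn formula
\cite[Ch.~IV, \S6]{kato}. Iterates of the Dirichlet Green operator were used
to approximate $\lambda(r)$ in \cite{sato,hmp,bgj}. The function $G_0$, a
multiple of the torsional rigidity, already gives the first term of the
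series in \cite{bf}. Estimates of the type $1/\lambda=G_0+\Odr(1)$ are known
for reversible Markov chains from work of Aldous and Brown \cite{ab}; for
small holes of general shape see Mukherjee and Sarkar \cite{ms}. Our
contribution is to combine these ideas into an identity which also controls
the higher terms.

For the other two theorems we use the Liouville transformation. It was
applied to geodesic balls by Baginski \cite{bag}, Ashbaugh and Benguria
\cite{asbe} and Berge \cite{berge}. Our proof of the bounds in constant
curvature is a variational form of the Sturm comparison argument in
\cite{bag,berge}, and we claim no new idea there. For small balls, which
Karp and Pinsky \cite{kp} studied on general manifolds, the transformation
makes first order perturbation theory sufficient for three terms. The
correction to the eigenfunction computed in \cite{bf} is then not needed,
and the coefficients come out in closed form.

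Section~\ref{sec:prelim} sets up the notation. Section~\ref{sec:liouville}
contains the Liouville transformation and the bounds, and
Section~\ref{sec:small} treats small radius. Section~\ref{sec:max}, on
maximal radius, uses only equation \eqref{eq:basic} and may be read first.

\section{Notation and preliminaries}\label{sec:prelim}

Let $M$ have dimension $n\geqslant2$ and metric $dt^2+f^2(t)d\theta^2$,
where $t$ is the distance to the pole $p$, $f>0$ on $(0,R)$, $f(0)=0$ and
$f'(0)=1$. In Sections~\ref{sec:liouville} and~\ref{sec:small} the metric is
smooth, so that the even derivatives of $f$ vanish at zero. The ball of
radius $r$ about $p$ has volume $V(r)=\omega_{n-1}\int_0^rf^{n-1}\di t$,
where $\omega_{n-1}=|\sph^{n-1}|$, and the scalar curvature is
\begin{equation}\label{eq:scal}
\Sc=-2(n-1)\frac{f''}{f}-(n-1)(n-2)\frac{(f')^2-1}{f^2}.
\end{equation}
The first Dirichlet eigenfunction $\psi$ of this ball is radial. We take it
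positive on $[0,r)$. With $\lambda=\lambda(r)>0$, it satisfies
\begin{equation}\label{eq:basic}
-(f^{n-1}\psi')'=\lambda f^{n-1}\psi\quad\text{in }(0,r),
\qquad \psi'(0)=\psi(r)=0.
\end{equation}

We write $\nu=n/2-1$, denote the positive zeros of the Bessel function
$J_\nu$ by $j_{\nu,k}$, and put $j=j_{\nu,1}$. For a bounded real function
$W$ on the unit ball of $\R^n$, let $\Lambda(W)$ be the lowest Dirichlet
eigenvalue of $-\Delta+W$. It is simple, and it is the only eigenvalue with
a positive eigenfunction. Moreover, $\Lambda$ is non-decreasing in $W$,
$\Lambda(W+c)=\Lambda(W)+c$ for constant $c$, and $\Lambda(0)=j^2$. We
recall the standard first order estimate.

\begin{lemma}\label{lem:pert}
Let $\phi$ be a normalized first eigenfunction of $-\Delta+W_0$, and let $g$
be the gap between the first two eigenvalues. If
$\delta=\|W\|_\infty\leqslant g/4$, then
\[
-\frac{2\delta^2}{g}\leqslant
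\Lambda(W_0+W)-\Lambda(W_0)-\int W\phi^2\leqslant0.
\]
\end{lemma}

\begin{proof}
For the upper bound use $\phi$ as a test function. For the lower bound put
$\overline W=\int W\phi^2$, and let $u=c\phi+\eta$ have unit norm, with
$\eta\perp\phi$. The Rayleigh quotient of $u$, minus
$\Lambda(W_0)+\overline W$, is at least
\[
g\|\eta\|^2+\int(W-\overline W)u^2
\geqslant(g-2\delta)\|\eta\|^2-2\delta\|\eta\|
\geqslant-\frac{2\delta^2}{g}.\qedhere
\]
\end{proof}

\section{A Euclidean formula for the first eigenvalue}\label{sec:liouville}

The metric may be exchanged for a bounded potential on a flat ball.

\begin{lemma}\label{lem:liouville}
Let $\sigma=(n-1)/2$ and
\[
q(t)=\sigma\frac{f''}{f}
+\sigma(\sigma-1)\left[\frac{(f')^2}{f^2}-\frac1{t^2}\right].
\]
Then $r^2\lambda(r)=\Lambda\big(r^2q(r|\cdot|)\big)$.
\end{lemma}

\begin{proof}
Regard $\psi$ and $\Theta=(f/t)^\sigma$ as smooth radial functions on the
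Euclidean ball of radius $r$. Since $\Theta'/\Theta=\sigma(f'/f-1/t)$, we
have $\Delta\Theta=q\Theta$, and \eqref{eq:basic} reads
$\Delta\psi+2\Theta'\psi'/\Theta=-\lambda\psi$. Hence $\Theta\psi$ is a
positive Dirichlet eigenfunction of $-\Delta+q$ with eigenvalue $\lambda$.
It remains to rescale to the unit ball.
\end{proof}

\begin{rem}
By Lemmas~\ref{lem:pert} and~\ref{lem:liouville}, $(r^2\lambda)'/r$ is the
mean of $2q+tq'$ over $(0,r)$ with weight $f^{n-1}\psi^2$. Integration in
$r$ gives the Hadamard-type formula of \cite[Lemma 3.1]{bf}, whose function
$H$ equals $(2q+tq')/\sigma$. We shall not need it.
\end{rem}

\subsection{Application to hyperbolic space and spheres}

Below, $\s=\sinh$ and the upper signs refer to $\hyp^n$, while $\s=\sin$
and the lower signs refer to $\sph^n$, where $r<\pi$.

\begin{thm}[{\cite[Theorem 3.3]{bf}}]
Let
\[
q(r)=\pm\frac{(n-1)^2}{4}
+\frac{(n-1)(n-3)}{4}\left[\frac1{\s^2(r)}-\frac1{r^2}\right].
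\]
Then $\lambda(r)=\pi^2/r^2\pm1$ for $n=3$, and
\begin{align*}
q(r)&\leqslant\lambda(r)-\frac{j^2}{r^2}\leqslant\pm\frac13 &&(n=2),\\
\pm\frac{n(n-1)}{6}&\leqslant\lambda(r)-\frac{j^2}{r^2}\leqslant q(r)
&&(n\geqslant4).
\end{align*}
\end{thm}

\begin{proof}
This $q$ is the potential of Lemma~\ref{lem:liouville} for $f=\s$, so
$\lambda(r)-j^2/r^2$ lies between its minimum and maximum on $[0,r]$. As
$q(0)=\pm n(n-1)/6$, it suffices to show that $\s^{-2}-t^{-2}$ is
non-decreasing, that is, $\s^3\geqslant t^3\s'$. This is clear where
$\s'\leqslant0$. On the interval where $\s'>0$, the identity
$\s\s''=(\s')^2-1$ and the arithmetic--geometric mean inequality give
\[
\big(\s\,(\s')^{-1/3}\big)'
=\tfrac23(\s')^{2/3}+\tfrac13(\s')^{-4/3}\geqslant1,
\]
and hence $\s\,(\s')^{-1/3}\geqslant t$.
\end{proof}

\section{Asymptotic expansion for small radius}\label{sec:small}

In this section $J$ and $Y$ stand for the functions $J_\nu(j\xi)$ and
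$Y_\nu(j\xi)$ of $\xi$, and $\Sc''$ is the second derivative of $\Sc$ in
$t$. Let $c_0=\sqrt2/|J_\nu'(j)|$, so that $c_0^2\int_0^1\xi J^2\di\xi=1$,
and let
\[
I_1=\int_0^1\xi^3J^2\di\xi,\qquad
I_2=\int_0^1\xi^3J^3Y\di\xi,\qquad
I_3=\int_0^1\xi^4J^3\,Y_\nu'(j\xi)\di\xi.
\]

\begin{thm}[{\cite[Theorem 4.1]{bf}}]
As $r\to0^+$,
\[
\lambda(r)=\frac{j^2}{r^2}-\frac{\Sc(p)}{6}
+\big[\alpha_1\Sc^2(p)+\alpha_2\Sc''(p)\big]r^2+\Odr(r^4),
\]
where $\alpha_2=-c_0^2I_1/10$ and
\[
\alpha_1=\frac{(n-3)c_0^2I_1}{60n^2(n-1)}
=\frac{c_0^2\big[5\pi(n-1)(I_2+jI_3)-3(n+2)I_1\big]}{270n^2(n-1)}.
\]
\end{thm}

\begin{rem}
The second expression for $\alpha_1$ is the one in \cite{bf}. The first is
in closed form, since
\[
c_0^2I_1=\frac13+\frac{n(n-4)}{6j^2}.
\]
This is a case of Schafheitlin's formula. To check it, integrate over
$(0,j)$ the following consequence of Bessel's equation:
\[
\big[(z^2J_\nu'-zJ_\nu)^2+z^2(z^2-\nu^2+1)J_\nu^2\big]'
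=\big[6z^3-4(\nu^2-1)z\big]J_\nu^2.
\]
\end{rem}

\begin{proof}
Put $f_3=f'''(0)$ and $f_5=f^{(5)}(0)$. Up to errors $\Odr(t^4)$,
\begin{gather*}
\frac{f''}{f}=f_3+\frac{f_5-f_3^2}{6}t^2,\qquad
\frac{(f')^2-1}{f^2}=f_3+\frac{f_5-f_3^2}{12}t^2,\\
\frac{(f')^2}{f^2}-\frac1{t^2}=\frac{2f_3}{3}+\frac{f_5}{15}t^2.
\end{gather*}
By \eqref{eq:scal}, $\Sc(p)=-n(n-1)f_3$ and
$\Sc''(p)=(n-1)(n+2)(f_3^2-f_5)/6$. Therefore
\[
q(t)=-\frac{\Sc(p)}{6}+q_2t^2+\Odr(t^4),\qquad
q_2=\frac{(n-3)\Sc^2(p)}{60n^2(n-1)}-\frac{\Sc''(p)}{10}.
\]
The constant term only shifts the eigenvalue in Lemma~\ref{lem:liouville}.
The rest of the potential is $W=q_2r^4\xi^2+\Odr(r^6)$, where $\xi$ is the
distance to the origin. Apply Lemma~\ref{lem:pert} with $W_0=0$, for which
$\phi^2$ has radial density $c_0^2\xi J^2$. This gives
\[
r^2\lambda(r)=j^2-\frac{\Sc(p)}{6}r^2+q_2c_0^2I_1r^4+\Odr(r^6),
\]
which is the expansion with the first expression for $\alpha_1$. Finally,
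the Wronskian relation $JY'-J'Y=2/(\pi\xi)$, with derivatives in $\xi$,
yields
\[
(\xi^4J^3Y)'=4\xi^3J^3Y+4\xi^4J^3Y'-\frac6\pi\xi^3J^2.
\]
Integrating over $(0,1)$ we find $\pi(I_2+jI_3)=\frac32I_1$, so the two
expressions agree.
\end{proof}

\section{Asymptotic expansion for maximal radius}\label{sec:max}

Let now $M$ be compact. We make the assumptions used for the explicit
expansions in \cite[Section 5]{bf}, namely
\[
f\in C^6[0,R],\qquad f(R)=f''(R)=f^{(4)}(R)=0,\qquad f'(R)=A<0,
\]
and we write
\[
\e=R-r,\quad L=\ln\frac1\e,\quad x=R-t,\quad
v(t)=\frac{V(t)}{V(R)},\quad
\kappa=\frac{\omega_{n-1}|A|^{n-1}}{V(R)}.
\]
Taylor's formula at $R$ gives
\begin{equation}\label{eq:taylor}
v=1+\Odr(x^n),\qquad
\frac{\kappa}{v'}=x^{1-n}\big(1+ax^2+bx^4+\Odr(x^5)\big),
\end{equation}
where
\[
a=-\frac{(n-1)f'''(R)}{6A},\qquad
b=\frac{n(n-1)f'''(R)^2}{72A^2}-\frac{(n-1)f^{(5)}(R)}{120A}.
\]
Let
\[
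G_0(r)=\int_0^r\frac{v^2}{v'}\di t,\qquad
P(x)=\frac{x^{2-n}}{n-2}+a\,\frac{x^{4-n}}{n-4}+b\,\frac{x^{6-n}}{n-6},
\]
where a quotient $x^0/0$ is to be read as $\ln(1/x)$. Two more constants
occur in low dimensions; the proof will show that they are finite:
\begin{align*}
\gamma&=\int_0^R\left[\kappa\frac{v^2}{v'}+P'(R-t)\right]\di t-P(R)
&&(n\leqslant6),\\
\beta&=2\kappa^2\int_0^R\frac{v(1-v)}{v'}\,G_0\di t&&(n\leqslant3).
\end{align*}

\begin{thm}[{\cite[Theorem 5.1]{bf}, corrected}]\label{thm:max}
As $r\to R^-$,
\[
\frac{\lambda(r)}{\kappa}=
\begin{cases}
L^{-1}-\gamma L^{-2}+(\gamma^2-\beta)L^{-3}+\Odr(L^{-4}),&n=2,\\[1mm]
\e-\gamma\e^2+(\gamma^2+a-\beta)\e^3+\Odr(\e^4),&n=3,\\[1mm]
2\e^2-4(aL+\gamma)\e^4+\Odr(\e^6L^2),&n=4,\\[1mm]
3\e^3-9a\e^5-9\gamma\e^6+\Odr(\e^7),&n=5,\\[1mm]
4\e^4-8a\e^6+16(a^2-bL-\gamma)\e^8+\Odr(\e^9),&n=6,
\end{cases}
\]
and, for $n\geqslant7$,
\begin{multline*}
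\frac{\lambda(r)}{\kappa}=(n-2)\e^{n-2}
\bigg[1-\frac{n-2}{n-4}\,a\e^2\\
+\bigg(\frac{(n-2)^2}{(n-4)^2}\,a^2-\frac{n-2}{n-6}\,b\bigg)\e^4\bigg]
+\Odr(\e^{n+3}).
\end{multline*}
For $n=7$ this remainder holds if also $f\in C^7$ and $f^{(6)}(R)=0$, as for
any smooth metric; otherwise it is to be multiplied by $L$.
\end{thm}

The proof rests on one lemma. For $r\in(0,R)$ define
\begin{gather*}
K(t,s)=\min\{v(t),v(s)\}-v(t)v(s),\qquad
(Kg)(t)=\int_0^rK(t,s)\frac{g(s)}{v'(s)}\di s,\\
\langle g,h\rangle=\int_0^r\frac{gh}{v'}\di t,\qquad
G_k(r)=\langle v,K^kv\rangle,\qquad
\tau=\int_0^R\frac{v(1-v)}{v'}\di t.
\end{gather*}
For $k=0$ this agrees with the definition above. The constant $\tau$ is
finite, since its integrand is $\Odr(t)$ at $0$ and $\Odr(x)$ at $R$.

\begin{lemma}\label{lem:main}
For every $r\in(0,R)$ we have $0\leqslant G_{k+1}\leqslant\tau G_k$ and
\begin{equation}\label{eq:main}
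\frac1\lambda=\sum_{k=0}^\infty\lambda^kG_k.
\end{equation}
\end{lemma}

\begin{proof}
From $0\leqslant K(t,s)\leqslant v(t)(1-v(s))$ we get
$0\leqslant Kv\leqslant\tau v$, and hence the inequalities. Consider the
flux $w=-v'\psi'$. By \eqref{eq:basic},
\[
w(t)=\lambda\int_0^tv'\psi\di s,\qquad \psi(t)=\int_t^r\frac{w}{v'}\di s.
\]
In particular, $0<w\leqslant Cv$ on $(0,r]$ for some $C=C(r)$. Insert the
second formula in the first and use Fubini's theorem:
\[
w(t)=\lambda\int_0^r\min\{v(t),v(s)\}\frac{w(s)}{v'(s)}\di s
=\lambda\langle v,w\rangle v(t)+\lambda(Kw)(t).
\]
Scale $\psi$ so that $\lambda\langle v,w\rangle=1$. Then $w=v+\lambda Kw$,
and iterating $N$ times gives
\[
\frac1\lambda=\langle v,w\rangle
=\sum_{k=0}^{N-1}\lambda^kG_k+\lambda^N\langle v,K^Nw\rangle.
\]
The last term is non-negative, so the series converges. That term is also at
most $C\lambda^NG_N$, and therefore tends to zero.
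\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
By the lemma, the terms with $k\geqslant1$ in \eqref{eq:main} add up to at
most $\lambda\tau\cdot\lambda^{-1}$. Thus
\begin{equation}\label{eq:twosided}
G_0\leqslant\frac1\lambda\leqslant G_0+\tau.
\end{equation}
As $G_0\to\infty$ by \eqref{eq:taylor}, it follows that
$\lambda=G_0^{-1}+\Odr(G_0^{-2})\to0$. The sum of the same terms lies
between $\lambda G_1$ and $\lambda G_1/(1-\lambda\tau)$, and so
\begin{equation}\label{eq:two}
\frac1\lambda=G_0+\frac{G_1}{G_0}\big(1+\Odr(G_0^{-1})\big).
\end{equation}

It remains to expand two integrals. By \eqref{eq:taylor}, the integrand in
the definition of $\gamma$ is $\Odr(x+x^{6-n})$ in every dimension. Its
integral over $(0,r)$ is $\kappa G_0(r)-P(\e)+P(R)$. Hence
\begin{equation}\label{eq:G0}
\kappa G_0(r)=P(\e)+
\begin{cases}
\gamma+\Odr(\e^2+\e^{7-n}),&n\leqslant6,\\
\Odr(\e^{7-n}),&n\geqslant8.
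\end{cases}
\end{equation}
For $n=7$ the error is $\Odr(L)$. Under the extra assumption it is
$\Odr(1)$, because $\Odr(x^5)$ in \eqref{eq:taylor} then becomes
$\Odr(x^6)$. Next, by the symmetry of $K$,
\[
G_1(r)=2\int_0^r\frac{v(1-v)}{v'}\,G_0\di t,
\]
and the integrand is $\Odr(xG_0)$. For $n\leqslant3$ it is bounded, so
$\kappa^2G_1=\beta+\Odr(\e)$. For $n\geqslant4$ it is $\Odr(x^{3-n})$, so
$G_1/G_0=\Odr(\e^2L)$. Together with \eqref{eq:two} and \eqref{eq:G0}, this
gives
\[
\frac\kappa\lambda=
\begin{cases}
L+\gamma+\beta L^{-1}+\Odr(L^{-2}),&n=2,\\[1mm]
\e^{-1}+\gamma+(\beta-a)\e+\Odr(\e^2),&n=3,\\[1mm]
\frac12\e^{-2}+aL+\gamma+\Odr(\e^2L),&n=4,\\[1mm]
\frac13\e^{-3}+a\e^{-1}+\gamma+\Odr(\e),&n=5,\\[1mm]
\frac14\e^{-4}+\frac12a\e^{-2}+bL+\gamma+\Odr(\e),&n=6,\\[1mm]
P(\e)+\Odr(\e^{7-n}),&n\geqslant7,
\end{cases}
\]
with the stated proviso for $n=7$. Taking reciprocals proves the theorem.
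\end{proof}

\begin{rem}\label{rem:compare}
In the notation of \cite[Theorem 5.1]{bf},
$\kappa=V(R)/|B^{(1)}_{n,1}|$. Our $a$ and $b$ correspond to
$B^{(1)}_{n,2}/B^{(1)}_{n,1}$ and $B^{(1)}_{n,3}/B^{(1)}_{n,1}$, and
$V(R)\gamma/\kappa$ corresponds to $B^{(2)}_{11}$, $B^{(2)}_4$, $B^{(2)}_2$,
$B^{(2)}_0$ for $n=2,3,4,5$. Apart from misprints in individual constants,
the changes are these.
\begin{enumerate}
\item The Taylor coefficients of $f$ are taken at $R$ instead of $0$, and
are normalized by $A$.
\item For $n\geqslant7$ the exponent in the remainder is $n+3$ instead of
$-n+3$.
\item For $n=6$ the term containing $\gamma$ is added.
\item The terms containing $B^{(2)}_i$ with $i=1,3,6,7,10,12,13,14$ are
removed, and those containing $\beta$ are added.
\end{enumerate}
The last discrepancy starts in the evaluation of the coefficient $\lambda_2$
in \cite{bf}, where the term $-\lambda_0f^{n-1}$ in the equation for
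$\psi_1$ is left out.

The sphere $\sph^3$ provides a check. Here $\kappa=2/\pi$ and
\[
G_0(r)=\frac1{2\pi}\Big(\frac r2+\frac{\sin2r}{4}-r^2\cot r\Big)
=\frac{\pi}{2\e}-\frac34+\Odr(\e),
\]
so $\gamma=-3/(2\pi)$. Our coefficient of $\e^2$ in $\lambda$ is
$-\kappa\gamma=3/\pi^2$, in agreement with the exact value
$\lambda=\pi^2/(\pi-\e)^2-1$. The coefficient printed in \cite{bf} exceeds
this by $B^{(2)}_6=\kappa^2\tau>0$.
\end{rem}

\subsection{Complete expansions and logarithmic terms}

The remarks accompanying the theorem in \cite{bf} add that the expansion
continues to all orders, and that it contains logarithms in every even
dimension. We prove these two supplements as well.

Put $\mu=1/G_0$ and $\Phi(z)=\sum_{k\geqslant0}z^kG_k/G_0$, so that
\eqref{eq:main} reads $\lambda\Phi(\lambda)=\mu$. On the disk
$|z|\leqslant1/(3\tau)$ we have $|\Phi-1|\leqslant1/2$. If $\mu<1/(6\tau)$,
Rouch\'e's theorem shows that $z\Phi(z)=\mu$ has exactly one root there.
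This root is $\lambda$, since $\lambda\leqslant\mu$ by \eqref{eq:twosided}.
Lagrange's inversion formula now gives the convergent series
\begin{equation}\label{eq:lagrange}
\lambda=\sum_{k=1}^\infty\frac{\mu^k}{k!}
\left.\frac{\mathrm{d}^{k-1}}{\mathrm{d}z^{k-1}}\Phi(z)^{-k}\right|_{z=0}.
\end{equation}
By Cauchy's estimate the coefficient of $\mu^k$ has modulus at most
$2^k(3\tau)^{k-1}$ for all $r$, so the series is also asymptotic. Likewise,
iterating $w=v+\lambda Kw$ expands the eigenfunction as
\[
\psi(t)=\sum_{k=0}^\infty\lambda^k\int_t^r\frac{K^kv}{v'}\di s.
\]
Here the term of index $k$ is at most $(\lambda\tau)^k$ times the term of
index $0$, and the same holds for the moduli of their derivatives.

For $n=2$ the leading term is already logarithmic. For even $n\geqslant4$,
the argument in \cite{bf} finds the logarithm in $G_0$. Its coefficient
there may vanish, however, as it does when $f=R-t$ near $R$. The conclusion
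is nevertheless true.

\begin{prop}
Let $f\in C^\infty[0,R]$ and $n\geqslant3$. Then $\lambda(r)$ has a complete
asymptotic expansion in integer powers of $\e$ whose coefficients are
polynomials in $L$. If $n$ is even, these polynomials are not all constant.
\end{prop}

\begin{proof}
Expansions of this form, with finitely many negative powers allowed, are
preserved by sums, products and primitives. Ordering the variables in the
multiple integral $G_k$ writes it as a finite sum of iterated integrals of
polynomials in $v$ divided by $v'$. So each $G_k$ has such an expansion. So
does $\mu=\Odr(\e)$, since the leading term of $G_0$ is a pure power. The
first claim now follows from \eqref{eq:lagrange}.

Let $n$ be even. Write $v'=x^{n-1}\rho(x)$, with $\rho$ smooth and positive
on $[0,R/2]$, and set
\[
(Ug)(x)=\int_0^x\frac{s}{\rho(s)}
\int_0^1\xi^{n-1}\rho(s\xi)g(s\xi)\di\xi\di s,\qquad
y(x,z)=\sum_{k=0}^\infty(-z)^kU^k1.
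\]
The operator $U$ is bounded from $C^N$ to $C^{N+1}$ for every $N$. Hence,
for small $z$, $y$ is smooth in $(x,z)$, analytic in $z$ and close to $1$.
It solves the differential equation in \eqref{eq:basic} with $z$ in place of
$\lambda$. The same construction at $p$ gives a solution $\psi_z$, analytic
in $z$, with $\psi_\lambda$ a multiple of $\psi$. Their weighted Wronskian
$D(z)$ is analytic, and $\partial_x(\psi_z/y)=D(z)/(x^{n-1}\rho y^2)$. Since
$\psi_\lambda$ vanishes at $x=\e$ but not at $x=R/2$,
\[
\int_\e^{R/2}\frac{\mathrm{d}x}{x^{n-1}\rho(x)\,y^2(x,\lambda)}=F(\lambda),
\]
where $F$ is meromorphic near zero and does not depend on $\e$. By Taylor's
formula in $x$, the left side is $Q(\lambda)L+\e^{2-n}Z(\e,\lambda)$, where
$Z$ is smooth and $Q(z)$ is the coefficient of $x^{n-2}$ in
$\rho^{-1}y^{-2}$.

We have $U^k1=d_kx^{2k}(1+\Odr(x))$ with $d_k$ independent of $\rho$. So the
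Taylor series of $y$ contains only monomials $z^kx^i$ with $i\geqslant2k$,
and those with $i=2k$ are the same as for constant $\rho$. In that case
$y=\prod_k(1-zx^2/j_{\nu,k}^2)$, by the product formula for $J_\nu$, and all
coefficients of $y^{-2}$ as a series in $zx^2$ are positive. Thus $Q$ is a
polynomial of degree exactly $\nu$. In particular, $Q(\lambda)L\sim C\e^iL$
for some integer $i$ and some $C\neq0$. If $\lambda$ had an expansion in
powers of $\e$ alone, then so would
$Q(\lambda)L=F(\lambda)-\e^{2-n}Z(\e,\lambda)$, a contradiction.
\end{proof}

\end{document}
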